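# The Optimal Simulation Cost of Power Assessment and Robust Sample Size Determination

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power of a complex hypothesis test is usually found by simulation. At sample size $n$, accuracy $\varepsilon$ then costs about $n/\varepsilon^2$ simulated observations for each data-generating process. We show that the factor $n$ can be removed. We construct an estimator that uses $2n-1$ observations and one model fit. Given a score with mean zero, it is exactly unbiased for the finite-sample power of every test, and its variance is $O(1/n)$ for regular tests. For Wald tests based on smooth M-estimators, power can consequently be estimated to accuracy $\varepsilon$ at cost $O(\varepsilon^{-2})$, uniformly over sample sizes and null values. The result covers discrete data, equivalence tests, multiple comparisons and group sequential designs. It yields a sample size with guaranteed power under all of $K$ data-generating processes, at a further cost per process that is only logarithmic. For a scalar estimand, the score can be dispensed with at a logarithmic cost. Lower bounds show that our rates for assessing power are optimal, both in simulated observations and in model fits.

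## 1 Introduction

Sample size determination (SSD) relies on simulation when a normal approximation to power is unavailable or too crude. Each simulation repetition generates a complete study, fits the analysis model and records whether the null hypothesis was rejected. This is repeated thousands of times for every candidate sample size and every plausible data-generating process. It is natural to ask how much of this work is necessary. Two lines of research have reduced it.

The first economizes on the designs that are simulated, using surrogate models (Wilson et al., 2021; Golchi, 2022) or stochastic root finding (Chen, 2026). Hagar and Martin (2025), whose work prompted ours, simulate at two sample sizes per data-generating process and interpolate the logits of the $p$-values. They report roughly eightfold savings. Their theorem concerns a normal proxy and does not bound the error in the true power. In all these methods a repetition has cost of order $n$ and noise of order one, so accuracy $\varepsilon$ still costs order $n/\varepsilon^2$.

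The second line uses the linear approximation of an estimator as a control variate, mainly for the bootstrap. For biases and variances, this reduces the simulation variance by a factor of order $n$ (Davison et al., 1986; Liu et al., 2024). It has also been applied to distribution functions (Efron, 1990; Do and Hall, 1992) and combined with importance sampling (Hesterberg, 1996). These are the closest precursors of our method. Power presents two obstacles. A test and its linearization typically disagree with probability of order $n^{-1/2}$, so the control variate alone leaves a variance of that order. Moreover, the mean of the control variate depends on the exact law of the linear statistic, which a simulator does not supply.

In this work, we overcome both obstacles and determine the optimal order of the simulation cost. An identity from Stein's method removes the need to know the law of the linear statistic. A sliding window over a short stream of observations then locates a dataset near the rejection boundary, and only that dataset is analyzed. This single fit is as informative as order $n$ ordinary repetitions. No Edgeworth expansion or non-lattice condition is needed, and the error can be made arbitrarily small at fixed $n$. The method accommodates sequential analyses and multiple comparisons, which Hagar and Martin (2025) list as open directions.

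Section 2 sets out the framework. Section 3 constructs the estimator and bounds its variance. Section 4 applies it to M-estimators and to robust SSD, and Section 5 gives lower bounds. Section 6 discusses limitations. Regularity conditions and proofs are in the appendices.

## 2 Preliminaries

A study consists of $n\ge4$ independent sampling units (ISUs) $X_1,\dots,X_n$ from a data-generating process $\Psi$. An ISU may be a participant or a cluster. A test is a function $T\in\{0,1\}$ of the data, possibly using independent randomization, and its power is $\pi=\mathbb ET$. Under a null process, $\pi$ is the type I error rate.

We can draw ISUs from $\Psi$, and we can run the planned analysis on any dataset. We call the latter a *fit*. The *cost* of a procedure is the number of ISUs drawn plus the total size of the datasets fitted. The true value $\theta_1$ of the estimand is known, since the designer chooses it.

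We compare $T$ with a linear proxy. Let $\psi$ be an $\mathbb R^d$-valued *score*, such as a standardized influence function, and put
$$\xi_i=n^{-1/2}\psi(X_i),\qquad W=\sum_{i=1}^n\xi_i .$$
Let $A\subset\mathbb R^d$ be formed by unions, intersections and complements from $q$ half-spaces $\{x:a_h^\top x>c_h\}$ with $|a_h|=1$. Write $f=\mathbb I_A$. The proxy power is $\pi_0=\Pr(Z\in A)$, where $Z\sim\mathcal N(0,I_d)$.

**Definition.** Let $n^{-1/2}\le\rho\le1$ and $\kappa\ge1$. The test is *$\rho$-regular* with respect to $(\psi,A)$ if the following hold.

- **(R1)** $\mathbb E|\psi|^4\le\kappa$, $\ \operatorname{Cov}(\psi)\succeq I/\kappa$, $\ \|\mathbb E\psi\psi^\top-I\|\le\kappa\rho$ and $\sqrt n\,|\mathbb E\psi|\le\kappa$.
- **(R2)** There are nonnegative functions $B_1$ of the first $\lfloor n/2\rfloor$ ISUs and $B_2$ of the remaining ISUs, with $\mathbb EB_j^3\le\kappa$, such that
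$$\Pr\Big\{T\ne f(W),\ \min_h|a_h^\top W-c_h|>\rho\max(B_1,B_2)\Big\}\le\kappa\rho^2 .$$

Thus $\rho$ measures the error of linearization. For example, (R2) holds if $T=f(W+R)$ and $\Pr(|R|>\rho)\le\kappa\rho^2$. Appendix C shows that smooth Wald tests have $\rho=n^{-1/2}$.

The definition is unchanged when $\psi$ and $A$ are rotated together. We choose coordinates in which every entry $a_{hl}$ of every $a_h$ satisfies $|a_{hl}|\ge c(d,q)>0$. By a union bound, a uniformly random rotation achieves this with probability at least $1/2$ when $c(d,q)$ is small. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

## 3 An Exact Correction to the Normal Proxy

We first construct a variable $H$ that has mean $\pi-\pi_0$ and is small away from the rejection boundary. Consider $d=1$ and $A=(c,\infty)$. The function
$$u(y,t)=\frac{\Phi(\min\{y,t\})\,[1-\Phi(\max\{y,t\})]}{\phi(y)}$$
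solves the equation $\partial_yu-yu=\mathbb I\{y\le t\}-\Phi(t)$ of Stein (1972). We take
$$H=T-\pi_0-\sum_{i=1}^n\xi_i\,u(W-\xi_i,c).$$
If $\mathbb E\psi=0$, the sum has mean exactly zero, because $\xi_i$ is independent of $W-\xi_i$. Stein's equation makes the sum cancel most of $T-\pi_0$. Stein identities are an established source of control variates when the sampling density is available (Oates et al., 2017). The leave-one-out form needs only the mean of the score.

For general $d$, we treat one coordinate at a time. Draw $Z\sim\mathcal N(0,I_d)$ independently of the data. For $l=1,\dots,d$, define
$$f_l(y;x)=f(x_1,\dots,x_{l-1},y,Z_{l+1},\dots,Z_d),\qquad \bar f_l(x)=\int f_l(y;x)\phi(y)\,dy,$$
$$g_l(x)=\frac1{\phi(x_l)}\int_{-\infty}^{x_l}\{f_l(y;x)-\bar f_l(x)\}\phi(y)\,dy .$$
These integrals are explicit, because $f_l(\cdot\,;x)$ is a step function whose jumps lie among the points
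$$\tau_{hl}(x)=\Big(c_h-\sum_{j<l}a_{hj}x_j-\sum_{j>l}a_{hj}Z_j\Big)\Big/a_{hl},\qquad h=1,\dots,q .$$
We set
$$H=T-f(W)+\sum_{l=1}^dH_l,\qquad H_l=f_l(W_l;W)-\bar f_l(W)+\sum_{i=1}^n\xi_{il}\,g_l(W-\xi_i).\tag{1}$$

Next we weight datasets by their distance from the places where $H$ can be large. Consider the hyperplanes $\{x_l=\tau_{hl}(x)\}$, together with the hyperplanes $\{\tau_{hl}(x)=\tau_{h'l}(x)\}$ for which $\tau_{hl}-\tau_{h'l}$ is not constant. There are at most $dq^2$ of them, and they include each $\{a_h^\top x=c_h\}$. Let $\delta(x)$ be the distance from $x$ to their union, and put
$$w(x)=\rho+\frac{\rho^2}{\rho^2+\delta(x)^2}.$$
In the scalar example, $\delta(x)=|x-c|$.

Algorithm 1 applies sampling with probability proportional to size (Hansen and Hurwitz, 1943) to overlapping datasets.

> **Algorithm 1. Power estimation from one fit**
>
> 1. Draw $X_1,\dots,X_{2n-1}$ from $\Psi$, and draw $Z$.
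> 2. For each window $D_j=(X_j,\dots,X_{j+n-1})$, $j=1,\dots,n$, compute its score sum $W^{(j)}$ and its weight $w_j=w(W^{(j)})$. Let $\bar w$ be the average weight.
> 3. Select $j^*$ with probability $w_{j^*}/(n\bar w)$.
> 4. Fit the model to $D_{j^*}$ and compute the value $H^{(j^*)}$ of (1).
> 5. Return $\hat\pi=\pi_0+\bar wH^{(j^*)}/w_{j^*}$.

Consecutive score sums differ by two terms. Apart from the fit and the normal probability $\pi_0$, the algorithm therefore takes $O(n)$ operations.

**Theorem 1.** *The output of Algorithm 1 has the following properties.*

*(a) For every test and every integrable score, $|\mathbb E\hat\pi-\pi|\le dq\sqrt n\,|\mathbb E\psi|$. In particular, $\hat\pi$ is unbiased when $\mathbb E\psi=0$.*

*(b) If the test is $\rho$-regular, then $\operatorname{Var}(\hat\pi)\le\mathbb E(\hat\pi-\pi_0)^2\le C\rho^2$, where $C$ depends only on $d$, $q$ and $\kappa$.*

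Appendix B contains the proof. By part (a), a poor linearization with a centered score can increase the variance but cannot create bias. By part (b) with $\rho=n^{-1/2}$, the average of $R$ runs has standard error $O((nR)^{-1/2})$. The theorem also applies to bootstrap tail probabilities. There $\Psi$ is the empirical distribution, under which scores can be centered exactly.

## 4 Procedure for Robust Sample Size Determination

Suppose that $\hat\eta$ solves the estimating equation $\sum_iU(X_i,\eta)=0$ and has limit $\eta_1$. The estimand is a $d$-dimensional subvector $\theta=\Pi\eta$, with $\theta_1=\Pi\eta_1$. By a *Wald test* we mean any decision rule that is a function of $q$ comparisons
$$\sqrt n\,(b_h^\top\hat\theta-\theta_{0,h})>\hat s_h,\qquad h=1,\dots,q .\tag{2}$$
Here $b_h$ is a unit vector, $\theta_{0,h}$ is a null value, and $\hat s_h$ is a critical value, such as a normal quantile times a sandwich estimate of the asymptotic standard deviation.

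Two-sided and equivalence tests have $q=2$. The Bonferroni, Holm and Hochberg procedures are also functions of finitely many such comparisons. For a group sequential design with equal stages, let an ISU contain one participant from each stage, and stack the estimating equations of the successive analyses. Efficacy and futility boundaries then have the form (2).

In practice the influence function is unknown. Under a misspecified working model, the nuisance components of $\eta_1$ are unknown too. Algorithm 2 needs only $\theta_1$.

> **Algorithm 2. Power estimation with budget $N$**
>
> 1. Fit a pilot sample of $N$ ISUs. Record the estimates $\tilde\eta$ and $\tilde\theta$, the average Jacobian $\tilde J$ of $U$ at $\tilde\eta$, the sandwich estimate $\tilde\Sigma$ of the covariance of the influence function, and the critical values $\tilde s_h$. Replace a singular matrix by the identity.
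> 2. Put $\tilde\iota(x)=\tilde\theta-\theta_1-\Pi\tilde J^{-1}U(x,\tilde\eta)$ and $\psi=\tilde\Sigma^{-1/2}\tilde\iota$.
> 3. Let $A$ be the set of $x\in\mathbb R^d$ at which the decision rule rejects when (2) is replaced by $b_h^\top\tilde\Sigma^{1/2}x+\sqrt n(b_h^\top\theta_1-\theta_{0,h})>\tilde s_h$.
> 4. If $n>N$, return $\pi_0$. Otherwise return the average of $\lceil N/n\rceil$ runs of Algorithm 1 with $\rho=n^{-1/2}$.

**Theorem 2.** *Under the conditions in Appendix A, there are constants $C$ and $N_0$, depending neither on $n$ nor on the null values, such that for all $n\ge4$ and $N\ge N_0$ the output $\bar\pi$ of Algorithm 2 satisfies*
$$\Pr\big(|\bar\pi-\pi|\le CN^{-1/2}\big)\ge3/4 .$$
*The algorithm draws at most $5N$ ISUs and fits datasets of total size at most $3N$.*

We prove Theorem 2 in Appendix C. Its substance lies in the range $\varepsilon\ll n^{-1/2}$, where the normal approximation is not accurate enough. There it replaces $\varepsilon^{-2}$ fits by order $1/(n\varepsilon^2)$ fits and one pilot. The probability $\pi_0$ may be replaced by an average over $N$ normal vectors without changing the rate, so the remaining arithmetic is also $O(N)$.

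Now consider processes $\Psi_{1,1},\dots,\Psi_{1,K}$ with power functions $\pi_k(n)$, and write $\pi_*(n)=\min_k\pi_k(n)$. We start from any bracket $4\le n_-<n_+$ with $\pi_*(n_-)<1-\beta\le\pi_*(n_+)$. The bracket may be very wide, since only $L=\lceil\log_2n_+\rceil$ enters the cost. Let $\zeta\le1/2$ be the tolerated probability of failure.

> **Algorithm 3. Robust sample size**
>
> 1. Choose $N\ge N_0$ of order $\varepsilon^{-2}$ so that the bound in Theorem 2 is at most $\varepsilon$ for every process. Let $M$ be the smallest odd integer above $8\log(KL/\zeta)$.
> 2. Put $n=\lfloor(n_-+n_+)/2\rfloor$. For each $k$, take the median of $M$ runs of Algorithm 2 under $\Psi_{1,k}$.
> 3. If all $K$ medians are at least $1-\beta+\varepsilon$, set $n_+=n$. Otherwise set $n_-=n$.
> 4. Repeat steps 2 and 3 until $n_+-n_-=1$. Return $\hat n=n_+$.

**Corollary 1.** *Suppose that the $K$ processes satisfy the conditions in Appendix A with common constants. Algorithm 3 has cost $O\{K\varepsilon^{-2}L\log(KL/\zeta)\}$. With probability at least $1-\zeta$,*
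$$\pi_*(\hat n)\ge1-\beta\qquad\text{and}\qquad\pi_*(\hat n-1)<1-\beta+2\varepsilon .$$

This guarantee concerns the true power under every process. It does not assume that power increases with $n$, which can fail for discrete data. When $\pi_*$ is nondecreasing, no sample size below $\hat n$ has robust power $1-\beta+2\varepsilon$.

Algorithm 2 evaluates the estimating function on individual ISUs. For a scalar estimand, nearly the same saving is possible when the analysis software is a black box.

**Theorem 3.** *Let $d=1$, let the conditions in Appendix A hold, and put $\Lambda=\log(n/\varepsilon)$ for $0<\varepsilon\le1/2$. There is a procedure of cost $O(n\Lambda+\varepsilon^{-2}\Lambda^5)$ that estimates $\pi$ to within $\varepsilon$ with probability at least $3/4$. It sees only the estimates $\hat\theta$ and critical values $\hat s_h$ returned by its fits. It depends on the model only through $\theta_1$ and one regularity constant.*

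The procedure and its analysis are in Appendix D.

## 5 Lower Bounds on Simulation Cost

We now allow any randomized procedure that adaptively draws ISUs from $K$ processes and fits datasets of its own choosing. Call it *$\varepsilon$-accurate* on a family of problems if one of the following holds throughout the family:

- it estimates $\min_k\pi_k$ to within $\varepsilon$ with probability at least $3/4$;
- for each $k$, it estimates $\pi_k$ to within $\varepsilon$ with probability at least $3/4$.

The bounds below refer to expected counts in the worst case over the family.

**Theorem 4.** *There is a universal $c>0$ such that the following hold for all $n\ge4$ and $K\ge1$.*

*(a) Let $n^{-1/2}\le\rho\le1$ and $\varepsilon\le\rho/24$. There is a family of deterministic $\rho$-regular tests, with $d=q=1$ and $\kappa=3$, on which every $\varepsilon$-accurate procedure makes at least $cK\rho^2/\varepsilon^2$ fits at sample size $n$. This holds even if the processes, $\psi$ and $A$ are known and fits at all other sample sizes are free.*

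*(b) Let $\varepsilon\le1/24$. For a one-sided $z$-test with a fixed critical value and normal processes with known means and unknown variances, every $\varepsilon$-accurate procedure draws at least $cK/\varepsilon^2$ ISUs.*

*(c) If the means in (b) are unknown, it draws at least $cKn/\varepsilon^2$ ISUs.*

We prove Theorem 4 in Appendix E. Part (a) matches the number of fits given by Theorem 1 for every $\rho$. It also shows that regularity alone does not allow simulations at other sample sizes to determine power beyond accuracy of order $\rho$. Part (b) matches Theorem 2 applied to each process. Part (c) identifies the source of the saving: the factor $n$ is gained by using the known value of $\theta_1$.

## 6 Discussion

Estimating the power of a smooth Wald test to accuracy $\varepsilon$ under each of $K$ processes has optimal cost of order $K/\varepsilon^2$, whatever the sample size. For $\rho$-regular tests with a centered score and $\varepsilon\le\rho/24$, the optimal number of fits is of order $K\rho^2/\varepsilon^2$.

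These are statements about orders of magnitude. We have not optimized the constants or conducted numerical studies, and for small $n$ the constants may absorb the gain. Appendix A covers finite-dimensional estimating equations. For semiparametric estimators or bootstrap standard errors, Theorem 1(a) applies unchanged, but (R2) must be checked separately. We do not know whether the logarithms in Corollary 1 and Theorem 3 are necessary. Finally, the factor $K$ in Theorem 4 arises from processes that carry no information about one another. Further structure linking the processes could reduce it.

## Appendix A. Regularity Conditions

The critical values have the form $\hat s_h=s_h\{n^{-1}\sum_iv(X_i,\hat\eta)\}$. For sandwich estimation, $v$ collects $UU^\top$ and the Jacobian $\dot U$. We assume the following.

- **(A1)** On a ball about $\eta_1$, the function $U(x,\cdot)$ is continuously differentiable. On this ball, $U$, $\dot U$ and $v$ are bounded by $F(x)$ and are $F(x)$-Lipschitz in $\eta$, where $F\ge1$ and $\mathbb EF^8<\infty$.
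- **(A2)** $\mathbb EU(X,\eta_1)=0$ and $J=\mathbb E\dot U(X,\eta_1)$ is invertible. The influence function $\iota(x)=-\Pi J^{-1}U(x,\eta_1)$ has nonsingular covariance $\Sigma$.
- **(A3)** Each $s_h$ is Lipschitz near $v_1=\mathbb Ev(X,\eta_1)$.
- **(A4)** For each $r>0$, with probability $1-O(n^{-4})$ the fit returns a root $\hat\eta$ with $|\hat\eta-\eta_1|\le r$.

Throughout the proofs, $C$ denotes a constant that may change from line to line.

## Appendix B. Proof of Theorem 1

### B.1 Proof of part (a)

Given the stream, $Z$ and any randomization of the test, the mean of $\hat\pi-\pi_0$ is $n^{-1}\sum_jH^{(j)}$. Each window is a sample from $\Psi$, so $\mathbb E\hat\pi=\pi_0+\mathbb EH$. Next,
$$\mathbb E\{f_l(W_l;W)-\bar f_l(W)\}=\mathbb Ef(W_{\le l},Z_{>l})-\mathbb Ef(W_{<l},Z_{\ge l}).$$
The sum over $l$ telescopes to $\mathbb Ef(W)-\pi_0$. By independence,
$$\mathbb EH=\pi-\pi_0+\sqrt n\sum_l\mathbb E\psi_l\;\mathbb Eg_l(W-\xi_1).$$
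The bound $|g_l|\le q$, proved next, completes part (a). ∎

### B.2 A pointwise bound

The standard bounds for Stein's equation are $0\le u\le1$, $|yu|\le1$ and, for $y\ne t$, $|\partial_yu|\le1$ (Chen et al., 2011, Lemma 2.3). For $y<t$, differentiation gives
$$\partial_tu=-\phi(t)\frac{\Phi(y)}{\phi(y)},\quad \partial_t^2u=-t\,\partial_tu,\quad \partial_y^2u=u+y\,\partial_yu,\quad \partial_y\partial_tu=y\,\partial_tu-\phi(t).$$
The ratio $\Phi(y)/\phi(y)$ is bounded for $y\le1$. For $1<y<t$, we have $\phi(t)\le\phi(y)$ and $t\phi(t)\le y\phi(y)$. Hence the first derivatives of $u$ are bounded by $C$ and the second derivatives by $C(1+|y|)$. The symmetry $u(-y,-t)=u(y,t)$ gives the same bounds for $y>t$.

Fix $Z$. On each connected component of $\{\delta>0\}$, the order of $x_l,\tau_{1l}(x),\dots,\tau_{ql}(x)$ is constant. On that component,
$$g_l(x)=\sum_he_h\,u\{x_l,\tau_{hl}(x)\}$$
with constants $e_h\in\{-1,0,1\}$. The affine maps $\tau_{hl}$ have bounded slopes by our choice of coordinates. Thus $|\nabla g_l|\le C$ and $\|\nabla^2g_l(x)\|\le C(1+|x|)$ on $\{\delta>0\}$.

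By dominated convergence, $g_l$ is continuous on $\mathbb R^d$. It is therefore $C$-Lipschitz, with $|g_l|\le q$ and $|x_lg_l(x)|\le q$ everywhere. For $\delta(x)>0$ and any $z\in\mathbb R^d$, it follows that
$$|g_l(x)-g_l(x-z)-z^\top\nabla g_l(x)|\le C|z|\big[\min\{1,(1+|x|)|z|\}+\mathbb I\{\delta(x)\le|z|\}\big].\tag{3}$$
Indeed, the Lipschitz bound suffices if $\delta(x)\le|z|$ or $(1+|x|)|z|\ge1$. Otherwise $|z|<1$, the segment from $x$ to $x-z$ lies in one component, and Taylor's theorem applies.

Put $Q=\sum_i\xi_i\xi_i^\top$ and
$$E_1=\sum_i|\xi_i|^2\min\{1,(1+|W|)|\xi_i|\},\qquad E_2=\sum_i|\xi_i|^2\,\mathbb I\{\delta(W)\le|\xi_i|\}.$$
We claim that
$$|H_l|\le C(\|Q-I\|+E_1+E_2).\tag{4}$$
To see this, write
$$H_l=\big[f_l(W_l;W)-\bar f_l(W)+W_lg_l(W)\big]-\sum_i\xi_{il}\{g_l(W)-g_l(W-\xi_i)\}.$$
If $\delta(W)>0$, the bracket equals $\partial_lg_l(W)$. By (3), the sum is within $C(E_1+E_2)$ of the $l$th entry of $Q\nabla g_l(W)$, which proves (4). If $\delta(W)=0$, then $E_2=\operatorname{tr}Q$ and $|H_l|\le C(1+\operatorname{tr}Q)$. Since $1\le\|Q-I\|+\operatorname{tr}Q$, (4) holds again.

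### B.3 A weighted second moment

By (R1), the Berry–Esseen theorem applies to the projection of the scores on any unit vector. A union bound over the hyperplanes gives, for $x\in\mathbb R^d$, $r\ge0$ and $1\le k\le n$,
$$\Pr\{\delta(x+\xi_1+\dots+\xi_k)\le r\mid Z\}\le C(r+\rho)\sqrt{n/k}.\tag{5}$$
Here we used $k^{-1/2}\le\rho\sqrt{n/k}$. We now prove
$$\mathbb E\{H^2/w(W)\}\le C\rho,\tag{6}$$
using $1/w\le\min\{1/\rho,\ 1+\delta^2/\rho^2\}$. By (1) and (4), there are four terms to bound.

*The term $\|Q-I\|$.* By (R1), $\mathbb E\|Q-I\|^2\le C(\rho^2+1/n)\le C\rho^2$. Dividing by $\rho$ gives the required bound.

*The term $E_1$.* The diagonal terms of $E_1^2$ have total mean at most $\kappa/n$. Separating the cases $\max(|\xi_i|,|\xi_j|)\le1$, $|\xi_i|>1$ and $|\xi_j|>1$ shows that an off-diagonal term is at most
$$|\xi_i|^3|\xi_j|^3(3+|W-\xi_i-\xi_j|)^2+|\xi_i|^4|\xi_j|^2+|\xi_i|^2|\xi_j|^4 .$$
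By independence and (R1), this has mean at most $C/n^3$. Hence $\mathbb EE_1^2\le C/n\le C\rho^2$.

*The term $E_2$.* The diagonal terms of $E_2^2/w$ have total mean at most $\kappa/(n\rho)\le\kappa\rho$. On the support of the off-diagonal term $(i,j)$, we have $1/w\le1+|\psi(X_j)|^2$. Given $X_i$, $X_j$ and $Z$, inequality (5) bounds the probability of $\delta(W)\le|\xi_i|$ by $C\rho\{1+|\psi(X_i)|\}$. The off-diagonal terms therefore have total mean at most
$$C\rho\;\mathbb E\{|\psi|^2(1+|\psi|)\}\;\mathbb E\{|\psi|^2(1+|\psi|^2)\}\le C\rho .$$

*The term $T-f(W)$.* The event in (R2) contributes at most $\kappa\rho^2/\rho$. Outside it, $T\ne f(W)$ implies $\delta(W)\le\rho B_j$ for some $j\in\{1,2\}$, and then $1/w\le1+B_j^2$. Condition on $Z$ and on the half of the data that determines $B_j$, and apply (5) to the other half. The contribution is at most $C\rho\,\mathbb E\{(1+B_j)(1+B_j^2)\}\le C\rho$.

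This proves (6).

### B.4 Proof of part (b)

We have $w(x)\le\rho+\sum_{s\ge0}4^{1-s}\,\mathbb I\{\delta(x)\le2^s\rho\}$. By (5),
$$\mathbb E\{w(x+\xi_1+\dots+\xi_k)\mid Z\}\le C\rho\sqrt{n/k}.$$
The window $D_i$ contains $|i-j|$ ISUs that lie outside $D_j$. Consequently,
$$\mathbb E(\bar w\mid D_j,Z)\le\frac2n+\frac2n\sum_{k=1}^{n-1}C\rho\sqrt{n/k}\le C\rho .$$
Averaging over $j^*$ and then using (6), we obtain
$$\mathbb E(\hat\pi-\pi_0)^2=\frac1n\sum_{j=1}^n\mathbb E\Big\{\frac{(H^{(j)})^2}{w_j}\,\mathbb E(\bar w\mid D_j,Z)\Big\}\le C\rho^2 .\tag{7}$$
∎

## Appendix C. Proofs of Theorem 2 and Corollary 1

### C.1 Linearization

Let $G$ be $n^{-1/2}$ times the sum over the sample of the centered vectors $(U,\dot U-J,v-v_1)$, evaluated at $\eta_1$. The Marcinkiewicz–Zygmund inequality gives $\mathbb E|G|^8\le C$, and the same bound for the normalized sum of $F-\mathbb EF$.

Fix a small $r\le1$. With probability $1-O(n^{-4})$, the event in (A4) holds, $|G|\le r\sqrt n$, and the average of $F$ is at most $\mathbb EF+1$. On this event, Taylor's theorem gives
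$$\Big|\frac1n\sum_iU(X_i,\eta_1)+J(\hat\eta-\eta_1)\Big|\le C\big(n^{-1/2}|G|+|\hat\eta-\eta_1|\big)|\hat\eta-\eta_1| .$$
For small $r$, this implies $|\hat\eta-\eta_1|\le Cn^{-1/2}|G|$. Substituting back and using (A1) and (A3), we find that on the same event
$$\Big|n(\hat\theta-\theta_1)-\sum_i\iota(X_i)\Big|\le C|G|^2,\qquad \sqrt n\,|\hat s_h-s_h(v_1)|\le C|G| .\tag{8}$$

### C.2 Proof of Theorem 2

Apply Appendix C.1 and Chebyshev's inequality to the pilot. For $N\ge N_0$, with probability at least $7/8$, the quantities $\tilde\eta,\tilde J,\tilde\Sigma,\tilde s_h$ are all within $CN^{-1/2}$ of $\eta_1,J,\Sigma,s_h(v_1)$. Condition on such a pilot. Then $|\tilde\iota-\iota|\le CFN^{-1/2}$. Since $\mathbb EU(X,\tilde\eta)=J(\tilde\eta-\eta_1)+O(1/N)$, we also have
$$\mathbb E\tilde\iota=\Pi(I-\tilde J^{-1}J)(\tilde\eta-\eta_1)+O(1/N)=O(1/N).\tag{9}$$

Suppose that $n\le N$. The preceding bounds give (R1) with $\rho=n^{-1/2}$, provided that $N_0$ is large. For (R2), compare the difference between the two sides of (2) with the corresponding difference in step 3 at $x=W$. On the event where (8) holds, they differ by at most
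$$Cn^{-1/2}\Big\{1+|G|^2+\Big|\sum_i(\tilde\iota-\iota)(X_i)\Big|\Big\}.$$
If $T\ne f(W)$, then some comparison disagrees with its proxy. As $|\tilde\Sigma^{1/2}b_h|$ is bounded below, the distance from $W$ to that hyperplane obeys a bound of the same form.

Let $B_j$ be a large multiple of the expression in braces, with both sums restricted to half $j$ of the data. The last term has $L^3$ norm at most $C(\sqrt{n/N}+n/N)$, so $\mathbb EB_j^3\le C$. The triangle inequality now gives (R2).

By Theorem 1 and (9), the average of $\lceil N/n\rceil$ runs has bias at most $C\sqrt n/N\le CN^{-1/2}$ and variance at most $C/N$. Chebyshev's inequality gives error at most $CN^{-1/2}$ with conditional probability at least $7/8$.

Suppose instead that $n>N$. The same argument shows that the test is $n^{-1/2}$-regular for the score $\Sigma^{-1/2}\iota$ and the region built from $\Sigma$ and $s_h(v_1)$. By Theorem 1, the corresponding proxy power is within $Cn^{-1/2}\le CN^{-1/2}$ of $\pi$. Replacing $\mathcal N(0,\Sigma)$ by $\mathcal N(0,\tilde\Sigma)$ changes any probability by at most $CN^{-1/2}$. So does moving the $q$ thresholds by $CN^{-1/2}$. Hence $|\pi_0-\pi|\le CN^{-1/2}$.

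The cost bounds follow from $\lceil N/n\rceil\le2N/n$ for $n\le N$. ∎

### C.3 Proof of Corollary 1

Given the past, Hoeffding's inequality shows that a median has error greater than $\varepsilon$ with probability at most $e^{-M/8}$. At most $KL$ medians are computed, so all are accurate with probability at least $1-\zeta$. On that event, each step preserves the inequalities $\pi_*(n_+)\ge1-\beta$ and $\pi_*(n_-)<1-\beta+2\varepsilon$. The cost is at most $8NKLM$. ∎

## Appendix D. Proof of Theorem 3

### D.1 Reduction to two terms

For a dataset $D$ of size $m$, let $S(D)$ be $m(\hat\theta-\theta_1)$ truncated to $[-m,m]$, with $S(D)=0$ if the fit fails. Put $r(D)=S(D)-\sum_{x\in D}\iota(x)$. There is a constant $\kappa\ge1$ such that $\mathbb E\iota^2\ge1/\kappa$, $\mathbb E\iota^4\le\kappa$ and, for all $m\ge1$,
$$\mathbb Er(D)^4\le\kappa,\qquad \Pr(D\text{ is bad})\le\kappa/m .\tag{10}$$
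Here $D$ is *bad* if the fit fails, if truncation occurs, or if $|r(D)|$ or some $\sqrt m\,|\hat s_h-s_h(v_1)|$ exceeds $\kappa\log2m$.

The first bound follows from (8). On the exceptional event of probability $O(m^{-4})$, use $|r|\le m+|\sum\iota|$ and the Cauchy–Schwarz inequality. For the second bound, recall the Fuk–Nagaev inequality (Nagaev, 1979): independent, identically distributed centered variables $Y_i$ satisfy
$$\Pr\Big(\Big|\sum_{i\le m}Y_i\Big|\ge x\Big)\le\frac{Cm\,\mathbb EY_1^4}{x^4}+2\exp\Big(-\frac{x^2}{Cm\,\mathbb EY_1^2}\Big)$$
with $C$ universal. Applied to each coordinate of $G$, it gives $\Pr(|G|^2>C\log2m)\le C/m$, and (8) does the rest. All constants below depend only on $\kappa$ and $q$.

Let $k=\lceil C_0\Lambda\rceil$, with $C_0\ge2$ chosen in Appendix D.3. If $n\le C_1\Lambda^5$, then $\lceil\varepsilon^{-2}\rceil$ ordinary repetitions suffice. We therefore assume $n>C_1\Lambda^5$, where the large constant $C_1$ is chosen last.

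Fit one pilot dataset of size $n$, and condition on its not being bad, which has probability at least $0.95$. Inserting its critical values into (2) turns the test into a step function $\tilde f$ of $n(\hat\theta-\theta_1)$, with thresholds $\tilde c_1,\dots,\tilde c_q$.

Split a dataset into $k$ blocks with sizes $m\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$, and let $V$ be the sum of $S$ over the blocks. With $Z$ an independent standard normal variable,
$$\pi=\mathbb E\{T-\tilde f(V+kZ)\}+\mathbb E\tilde f(V+kZ).\tag{11}$$

### D.2 The first term

Put $\rho=C_2\Lambda^2/\sqrt n\le1$, and let $\mathcal B$ be the event that $V$ is within $\rho\sqrt n$ of some $\tilde c_h$. Outside an event of probability $Ck^2/n\le C\rho^2$, neither the dataset nor any block is bad, and $|Z|\le2\Lambda$. In that case $|V+kZ-S(D)|\le C\Lambda^2$. For large $C_2$, it follows that $T=\tilde f(V+kZ)$ unless $\mathcal B$ occurs.

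By the Berry–Esseen theorem and (10), the value of $S$ on one block lies in a given interval of length $2\rho\sqrt n$ with probability at most $C\rho\sqrt k$. With $H=T-\tilde f(V+kZ)$ and $w=\rho+\mathbb I_{\mathcal B}$, we obtain
$$\mathbb E(H^2/w)\le\Pr(\mathcal B)+C\rho\le C\rho\sqrt k .$$

Now draw and fit two independent copies of each of the first $\lceil\log_2n\rceil$ blocks, and one copy of each other block. Choosing one copy of every block gives between $n$ and $2n$ datasets, whose values of $V$ are known without further fits. Select one with probability proportional to $w$, fit it, and return $\bar wH/w$ as in Algorithm 1.

This estimator is unbiased for $\mathbb EH$ and has cost $O(n)$. Given any one of the datasets, each of the others contains an independent block. The conditional mean of $\bar w$ is therefore at most $2/n+C\rho\sqrt k$. The calculation in (7) bounds the second moment by $C\rho^2k\le C\Lambda^5/n$. Averaging gives error at most $\varepsilon/2$, with probability at least $0.95$, at cost $O(n+\Lambda^5\varepsilon^{-2})$.

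### D.3 The second term

Up to a known constant, the second term of (11) is a signed sum of at most $q$ probabilities $\Pr(V+kZ>c)$. Let $\chi_m$ be the characteristic function of $S$ at size $m$, and let $\chi$ be the product of these functions over the blocks. By the inversion formula of Gil-Pelaez (1951), $\Pr(V+kZ>c)-1/2$ is a fixed multiple of
$$\int_0^\infty\operatorname{Im}\{e^{-itc}\chi(t)\}\,e^{-k^2t^2/2}\,\frac{dt}t .\tag{12}$$

*Truncating the integral.* Let $t_0=a\lceil n/k\rceil^{-1/2}$, where the small constant $a=a(\kappa)$ is fixed below. For $t$ up to a small constant $t_1$,
$$|\chi_m(t)|\le|\mathbb Ee^{it\iota}|^m+t\,\mathbb E|r|\le e^{-mt^2/(4\kappa)}+\kappa t .$$
After decreasing $t_1$, this is at most $e^{-c'}$ for $t_0\le t\le t_1$, with $c'>0$. The part of (12) beyond $t_0$ is thus bounded by
$$e^{-c'k}\log(1/t_0)+\int_{t_1}^\infty e^{-k^2t^2/2}\,dt/t .$$
We choose $C_0$ so that discarding these parts changes the second term of (11) by at most $\varepsilon/4$.

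*A multilevel identity.* For $t\le t_0$, we compare each dataset with its two halves, a coupling familiar from multilevel Monte Carlo (Blanchet and Glynn, 2015; Giles, 2015). Set $m_\ell=m$ and $m_{j-1}=\lfloor m_j/2\rfloor$, with $\ell$ such that $m_0=1$. For $D$ of size $m_j$, put
$$Y_j=S(D),\qquad Y_j'=S(D')+S(D''),\qquad \Delta_j=Y_j-Y_j',$$
where $D'$ and $D''$ are disjoint parts of $D$ of size $m_{j-1}$, and $Y_0'=0$. By (10),
$$\|Y_j\|_4+\|Y'_j\|_4\le C\sqrt{m_j},\qquad\|\Delta_j\|_4\le C .$$
Write $\Gamma_Y(t)=\log\mathbb Ee^{itY}-it\,\mathbb EY$. For small $a$, all the characteristic functions involved lie within $1/2$ of $1$, and we use the principal logarithm. Independence gives $\Gamma_{Y'_j}=2\Gamma_{Y_{j-1}}$. With $\mu_m=\mathbb EY_\ell$, it follows that
$$\log\chi_m(t)=it\mu_m+\sum_{j=0}^\ell2^{\ell-j}\{\Gamma_{Y_j}(t)-\Gamma_{Y'_j}(t)\}.\tag{13}$$

*Estimating the differences.* Let $N\ge n$. At level $j$, replace expectations by averages over $M_j=\lceil N/m_j\rceil$ independent pairs $(Y_j,Y'_j)$. Let $\mathcal E$ be the event that the empirical second moments of $Y_j$ and $Y_j'$ are at most $Cm_j$ at every level, for both block sizes. Chebyshev's inequality gives $\Pr(\mathcal E^c)\le C\sum_j1/M_j\le Cn/N$.

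With $Y_{j,s}=Y'_j+s\Delta_j$, differentiation in $s$ gives
$$\Gamma_{Y_j}(t)-\Gamma_{Y'_j}(t)=it\int_0^1\frac{\mathbb E\{(\Delta_j-\mathbb E\Delta_j)(e^{itY_{j,s}}-1)\}}{\mathbb Ee^{itY_{j,s}}}\,ds .$$
On $\mathcal E$, the same identity holds for the empirical law. We fix $a$ so that the true and empirical denominators are then within $1/2$ of $1$.

Since $\|e^{itY_{j,s}}-1\|_4\le Ct\sqrt{m_j}$, the numerator has modulus at most $Ct\sqrt{m_j}$, and its empirical version has mean absolute error at most $Ct\sqrt{m_j/M_j}$. The empirical denominator has mean absolute error at most $M_j^{-1/2}$. The mean absolute error of level $j$, restricted to $\mathcal E$, is therefore at most
$$Ct^2\sqrt{m_j/M_j}\le Ct^2m_j/\sqrt N .$$

*Estimating the mean.* Draw $M=\lceil N/m\rceil$ datasets $D_1,\dots,D_M$ of size $m$ and put
$$\hat\mu_m=\frac1M\Big\{\sum_iS(D_i)-S\Big(\bigcup_iD_i\Big)\Big\}=\frac1M\Big\{\sum_ir(D_i)-r\Big(\bigcup_iD_i\Big)\Big\}.$$
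Because $\mu_m=\mathbb Er(D_1)$, (10) gives $\mathbb E|\hat\mu_m-\mu_m|\le C\sqrt{m/N}$.

*Conclusion.* Insert these estimates into (13), replace a positive real part by zero, and exponentiate to obtain $\hat\chi_m$. The exponential is $1$-Lipschitz on the left half-plane, and $2^{\ell-j}m_j\le m$. Hence $|\hat\chi_m|\le1$ and
$$\mathbb E\{|\hat\chi_m(t)-\chi_m(t)|\,\mathbb I_{\mathcal E}\}\le C(\Lambda mt^2+t\sqrt m)/\sqrt N .$$
Sum over the $k$ blocks and integrate against $dt/t$ on $[0,t_0]$. The estimate of the truncated integral (12) then has mean absolute error at most $Ck\Lambda/\sqrt N$ on $\mathcal E$.

Take $N=\lceil C(n+\Lambda^4\varepsilon^{-2})\rceil$ with $C$ large. By Markov's inequality, the second term of (11) is estimated to within $\varepsilon/2$ with probability at least $0.9$, at cost $O(N\Lambda)$. Together with the pilot and Appendix D.2, the total failure probability is at most $0.2$. ∎

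## Appendix E. Proof of Theorem 4

We use the change-of-measure argument that is standard for bandit problems (Kaufmann et al., 2016). In each part we define laws $P_0,P_1,\dots,P_K$ for the procedure's transcript, where $P_k$ differs from $P_0$ only in the answers to queries about process $k$.

Suppose that each such query adds at most $\lambda$ to the Kullback–Leibler divergence, and that $P_0$ and $P_k$ are at total variation distance at least $1/3$. If $N_k$ counts these queries, the chain rule and Pinsker's inequality give $\lambda\,\mathbb E_0N_k\ge2/9$. Hence
$$\mathbb E_0\sum_kN_k\ge\frac{2K}{9\lambda}.\tag{14}$$

*Part (a).* Under process $k$, let $X=(Y,V)$, where $Y$ is standard normal and $V$ is independent and uniform on $(k-1,k)$. Divide $(k-1,k)$ into $M$ intervals that are equally likely to contain $\max_{i\le n}V_i$ under process $k$. Attach a sign $e\in\{-1,1\}$ to each of the $KM$ intervals. With $\psi(X)=Y$, define
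$$T=\mathbb I\{W+\rho e>0\},$$
where $e$ is the sign of the interval containing $\max_iV_i$, and $e=1$ if there is none. Let the test be constant at other sample sizes.

Every such test is $\rho$-regular with $A=(0,\infty)$, $B_1=B_2=1$ and $\kappa=3$. If $\bar e_k$ is the average sign for process $k$, then
$$\pi_k=\tfrac12+\{\Phi(\rho)-\tfrac12\}\,\bar e_k,\qquad\Phi(\rho)-\tfrac12\ge\rho/3 .$$

Under $P_0$, draw all signs independently with mean zero. Under $P_k$, give the signs for process $k$ the mean $-\tau$, where $\tau=12\varepsilon/\rho\le1/2$. As $M\to\infty$, every power converges in probability to $1/2$, except that $\pi_k$ has a limit of at most $1/2-4\varepsilon$ under $P_k$. Comparing the relevant output with $1/2-2\varepsilon$ shows that the total variation distance is at least $1/2-o(1)$, and so at least $1/3$ for large $M$.

A fit reveals at most one sign, and we may give that sign to the procedure. A new sign for process $k$ contributes $-\frac12\log(1-\tau^2)\le\tau^2$ to the divergence. Thus (14) holds with $\lambda=\tau^2$. It bounds an average over sign patterns, so the bound holds for some fixed test.

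*Part (b).* Use the test $\mathbb I\{\sqrt n\,\bar Y>-1\}$, which is a one-sided $z$-test with a suitable null value. Under $P_0$, all processes are $\mathcal N(0,1)$. Under $P_k$, process $k$ is $\mathcal N(0,e^{2\tau})$, where $\tau=21\varepsilon\le1$. Its power falls by
$$\Phi(1)-\Phi(e^{-\tau})\ge\phi(1)(1-e^{-\tau})\ge\tau/7=3\varepsilon,$$
so the total variation distance is at least $1/2$. Each ISU contributes $\tau+(e^{-2\tau}-1)/2\le\tau^2$ to the divergence. Apply (14).

*Part (c).* Under $P_k$, let process $k$ instead be $\mathcal N(-\tau/\sqrt n,1)$. Its power falls by $\Phi(1)-\Phi(1-\tau)\ge3\varepsilon$, and each ISU contributes $\tau^2/(2n)$. Apply (14) once more. ∎
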